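# Break-up of compound orbits in the plane: a symbolic criterion for the horseshoe

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic orbit of a unimodal map is compound when its points fall into boxes that the map permutes. For a map of the plane the boxes become discs of arbitrary shape. We prove a necessary and sufficient condition, stated on the binary code alone, for a periodic orbit of Smale's horseshoe to break up in this sense. It contains the one-dimensional criterion as a special case and gives a finite algorithm. We deduce that all but an exponentially small fraction of the orbits of period $n$ are pseudo-Anosov. We also show that, when $3$ divides $n$, the one-dimensional criterion finds only an exponentially small fraction of the compound ones.

## 1 Introduction

Periodic orbits organize the behaviour of a chaotic system, and a long orbit is easier to understand when it is built from shorter ones. For unimodal maps of the interval the theory is complete. Orbits are labelled by words [1], they are composed by the law of Derrida, Gervois and Pomeau [2], and a composed orbit is recognized by its block structure [3]. San Martín, González Gómez, Moscoso and Rodríguez-Pérez [4] gave necessary and sufficient conditions for an orbit of period $hs$ to break up. In essence, its points must form $h$ boxes of $s$ consecutive points, permuted by the map. The factorization was later expressed in terms of symbolic sequences [5].

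An application proposed in [4] is to Poincaré sections of flows. The section of a three-dimensional flow is a surface, however, and there a box can be any disc. The planar counterpart of the unimodal map is Smale's horseshoe, whose orbits carry the same binary codes. By Thurston's theorem [6, 7], each orbit is of finite order, pseudo-Anosov, or reducible. Only in the last case does it break up.

Part of this classification can be read from the code. Holmes and Williams [8] listed the orbits of finite order. One-dimensional compositions remain reducible in the plane [9, 10]. Hall [11] and de Carvalho and Hall [12] found families of pseudo-Anosov orbits, and the decoration conjecture (see [12]) proposes a necessary condition for reducibility. General algorithms classify any single braid [13], even in polynomial time [14], but they do not describe the set of reducible codes. To our knowledge, two questions have no published answer:

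i) Which codes belong to orbits that break up in the plane?

ii) How many such orbits are there, and how many of them does the box criterion find?

Theorem 1 answers the first question. For the second, Theorem 2 shows that compound orbits are exponentially rare. It also shows that there are at least about $3^{n/3}$ of them when $3\mid n$, whereas boxes account for at most about $2^{n/2}$.

The criterion has a simple picture. Take the $s$ threads that should form a cable and tie them together at both ends. Then try to comb them into a single thread by changing one symbol at a time. Another thread obstructs a change exactly when both its past and its future are larger. The orbit is compound when the combing succeeds.

The disc swept by one change of symbol is a pruning disc [15, 12], and such changes have been used before to produce braid equivalences [16]. What we add is the converse, that these changes account for every break-up. The sign argument in Lemma 2 is borrowed from combinatorial Floer homology [17].

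Section 2 fixes the notation. Section 3 proves the decomposition theorem, and Section 4 gives the algorithm and examples. Section 5 counts compound orbits. An auxiliary theorem is proved in the Appendix.

## 2 Definitions and notation

Let $D$ be a closed disc containing a square $\Sigma$, and let $F:D\to D$ be the orientation-preserving horseshoe. It maps a left and a right vertical strip, $\Sigma_0$ and $\Sigma_1$, affinely onto a lower and an upper horizontal strip, the second with a half turn. The strip between them goes to a bend on the right of $\Sigma$.

Two caps, attached on the left and on the right, complete $\Sigma$ to a region $\Omega$ with $F(\Omega)\subset\Omega$. Both caps are mapped into the left one, which we let reach $\partial D$. The right cap contains the bend and the hole that it encloses. Vertical lines through $\Sigma$ meet $\Omega$ only in $\Sigma$.

A point whose full orbit stays in $\Sigma$ is identified with its itinerary $a\in\{0,1\}^{\mathbb Z}$, where $F^t(a)\in\Sigma_{a_t}$. One-sided sequences are compared in the *unimodal order*: at the first difference $0<1$ if an even number of ones precedes it, and $1<0$ otherwise. The abscissa of $a$ increases with $a_0a_1\ldots$, and its height increases with $a_{-1}a_{-2}\ldots$.

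**Definition 1.** A periodic orbit $P$ is *compound* if the isotopy class of $F$ on $D\setminus P$ is neither of finite order nor pseudo-Anosov.

In that case there is a canonical system of reducing curves, which cuts $D\setminus P$ into pieces with periodic or pseudo-Anosov return maps [6, 7]. The innermost curves bound $h\ge2$ discs, which we call *tubes*. They are permuted cyclically, and each contains $s\ge2$ points of $P$.

**Remark 1.** For $n\ge3$ there are exactly two finite order orbits of period $n$ for each reduced fraction in $(0,1/2)$ with denominator $n$. Their codes are explicit [8]; see [12, Section 2]. In particular there are at most $n$ of them.

**Definition 2.** The *past* of $a$ at time $t$ is $a_{t-1}a_{t-2}\ldots$, and its *future* is $a_{t+1}a_{t+2}\ldots$. A *flip at $t$* changes the symbol $a_t$ and no other. A sequence $y$ *dominates* this flip if both the past and the future of $y$ at $t$ are strictly larger than those of $a$.

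**Definition 3.** Let $C$ be a finite set of sequences. A *bundle* is a finite set $\Xi$ of sequences that differ from one another at finitely many places, none of which agrees with a point of $C$ on a half-line. The bundle is *connected* if any two of its elements are joined by a finite chain of flips, none dominated by a point of $C\cup\Xi$.

**Definition 4.** Let $P$ be the orbit of $x$, with least period $n=hs$ and $h,s\ge2$. For $i=0,\dots,s-1$ put $x^i=F^{ih}(x)$ and $w_i=x^i_0\cdots x^i_{n-1}$. Let
$$P_0=\{x^0,\dots,x^{s-1}\},\qquad C=P\setminus P_0 .$$
A *closure* of $P_0$ is a choice of left-infinite sequences $\lambda_i$ and right-infinite sequences $\rho_i$ such that the sets
$$\Xi_k=\{\lambda_i\,.\,w_i^{\,k}\,\rho_i:\ i=0,\dots,s-1\},\qquad k\ge1,$$
are bundles. The dot precedes time $0$.

If $a$ and $b$ agree for $t<T$, then $F^T(a)$ and $F^T(b)$ are joined by a horizontal segment. Its preimage under $F^T$ is the *unstable arc* $U[a,b]$. If they agree for $t\ge T$, a vertical segment gives in the same way the *stable arc* $S[a,b]$. When both arcs exist, the *loop of $(a,b)$* goes from $a$ to $b$ along $U[a,b]$ and returns along $S[a,b]$.

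We write $\simeq$ for isotopy relative to the marked points under discussion. To *drag* a marked point along a path is to move it by an isotopy supported near the path, which carries curves with it.

## 3 Theorem of periodic orbit decomposition

We first translate flips into geometry.

**Lemma 1.**

a) The loop of a flip from $0$ to $1$ is a counterclockwise Jordan curve. A sequence lies in the interior of the disc that it bounds, called the *lune* of the flip, if and only if it dominates the flip.

b) For each $t$ there is a point $y_t\in D$ with the following property. If $a$ and $b$ differ at finitely many places, the loop of $(a,b)$ winds $b_t-a_t$ times around $y_t$.

*Proof.* a) Let the flip be at $t$, with past $p$ and future $f$. At time $t$ the two points are joined by a horizontal segment at height $p$. The image of this segment runs to the right along the lower strip, turns round the bend, and returns along the upper strip. Its ends both have abscissa $f$, and the vertical segment between them closes a counterclockwise Jordan curve.

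A sequence lies inside this curve exactly when its abscissa exceeds $f$ and its height is between $0p$ and $1p$. The second condition says that the height is $0p'$ or $1p'$ with $p'>p$. Pulling back by $F^{t+1}$ gives a).

b) Take $y^*$ in the hole enclosed by the bend. It is inside all the Jordan curves just described, and the discs they bound lie in the union of $\Sigma$ and the right cap. The forward iterates of $y^*$ lie in the left cap. Since $y^*\notin F(\Omega)$, its backward iterates lie outside $\Omega$.

Hence $y_t=F^{-t-1}(y^*)$ is inside the lune of every flip at $t$, and outside the lune of every other flip. Pass from $a$ to $b$ by flipping each differing symbol once. As a cycle, the loop of $(a,b)$ is the sum of the loops of these flips, and b) follows. ∎

Let $\Xi$ be a bundle, with $|\Xi|\ge2$ and $|C|\ge2$, whose elements agree outside a window $T_1\le t<T_2$. Let $U$ be the preimage under $F^{T_1}$ of the horizontal segment of $\Sigma$ through $F^{T_1}(\Xi)$. Let $S$ be the preimage under $F^{T_2}$ of the vertical segment through $F^{T_2}(\Xi)$.

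Both arcs contain $\Xi$ and avoid $C$. An orbit that leaves $\Sigma$ never returns, so $U\cap S$ is exactly the set of sequences that agree with $\Xi$ outside the window.

Let $N_U$ and $N_S$ be thin discs around $U$ and $S$. Their isotopy classes relative to $C\cup\Xi$ do not depend on the window. The next lemma is the main step.

**Lemma 2.** The bundle $\Xi$ is connected if and only if $N_U\simeq N_S$ relative to $C\cup\Xi$. In that case the flips can be taken inside the window.

*Proof.* $\Longrightarrow$) Enlarge the window so that it contains all the flips used. By Lemma 1, their lunes have no marked points in their interiors. Cross each lune by an interior arc joining its two corners. This arc can be pushed close to $U$, or close to $S$, without meeting a marked point.

Cut the chains at the points of $\Xi$. We obtain paths between distinct points of $\Xi$, which link all of $\Xi$ together. Each of them is homotopic into $N_U$ and also into $N_S$.

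Give the interior of $D\setminus(C\cup\Xi)$ a complete hyperbolic metric of finite area. Replace $\partial N_U$, $\partial N_S$ and the paths by geodesics. The paths now lie in both discs. A neighbourhood of their union, with its holes filled, is a disc that contains $\Xi$ and lies in both discs. The two annuli left over contain no marked points, so $N_U\simeq N_S$.

$\Longleftarrow$) Take the covering of $D\setminus(C\cup\Xi)$ that corresponds to $\pi_1(N_U\setminus\Xi)$. The set $N_U\setminus\Xi$ lifts homeomorphically and carries the fundamental group of the covering. Fill in the punctures of this lift.

We obtain a simply connected surface $\widehat D$ and an orientation-preserving local homeomorphism $\pi:\widehat D\to D\setminus C$. Each $\xi\in\Xi$ has exactly one preimage $\hat\xi$. Since $N_S\simeq N_U$, both $U$ and $S$ lift to arcs $\widehat U$ and $\widehat S$ through all the $\hat\xi$.

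Prolong $S$ to $\partial D$ by prolonging the vertical segment $F^{T_2}(S)$. Since $F^{T_2}(U)\subset\Omega$, this creates no new intersections with $U$. The arc $\widehat S$, prolonged accordingly, separates $\widehat D$.

Let $\hat a,\hat b$ be points of $\widehat U\cap\widehat S$ that are consecutive along $\widehat U$, and let $a,b$ be their projections. It suffices to join $a$ to $b$ by undominated flips inside the window.

The subarcs of $\widehat U$ and $\widehat S$ between $\hat a$ and $\hat b$ bound a closed disc $L$. The rest of $\widehat S$ reaches the boundary without crossing $\partial L$, so $L$ lies on one side of $\widehat S$. Exchange $a$ and $b$ if necessary, so that $\partial L$ projects to the loop of $(a,b)$ with its positive orientation. The winding number of this loop around a point $z$ not on it is then
$$\omega(z)=\#\big(\pi^{-1}(z)\cap L\big)\ge0. \tag{1}$$

By Lemma 1 b), $b_t\ge a_t$ for every $t$. So we can pass from $a$ to $b$ by flips from $0$ to $1$ only, all inside the window. By Lemma 1 a), off $U\cup S$ the function $\omega$ is the sum of the indicator functions of their lunes.

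Suppose that $y\in C\cup\Xi$ dominates one of these flips. Then $\omega\ge1$ near $y$, off $U\cup S$. By (1), the compact set $\pi(L)$ contains a neighbourhood of $y$.

This is impossible for $y\in C$, which has no preimage. If $y\in\Xi$, its only preimage lies on $\widehat S$. By compactness, points near $y$ can be covered only by points of $L$ near that preimage, and these lie on one side of $\widehat S$. So this case is impossible too. ∎

A closure of $P_0$ determines two curves in $D\setminus P$, each surrounding exactly $P_0$. Put
$$z_i^-=\lambda_i\,.\,w_i^\infty,\qquad z_i^+={}^\infty w_i\,.\,\rho_i .$$
The points $z_i^-$ lie on one unstable arc. Take the boundary of a thin disc around that arc, drag each $z_i^-$ vertically to $x^i$, and call the result $\Gamma_-$. The points $z_i^+$ lie on one stable arc, and dragging them horizontally to the $x^i$ gives $\Gamma_+$ in the same way.

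**Lemma 3.** For $k\ge1$, the bundle $\Xi_k$ is connected if and only if $F^{kn}(\Gamma_-)\simeq\Gamma_+$ relative to $P$.

*Proof.* Let $\xi_i=\lambda_i.w_i^k\rho_i$. The four points $\xi_i$, $z_i^-$, $x^i$ and $F^{-kn}(z_i^+)$ are the corners of a possibly degenerate rectangle $R_i$. It lies in the vertical strip of the word $w_i$. Distinct points of $P$ begin with distinct words of length $n$, so the $R_i$ are disjoint and avoid $C$.

Consequently, dragging each $\xi_i$ to $x^i$ along either pair of sides of $R_i$ gives the same result up to isotopy.

Drag first horizontally, to $z_i^-$, and then vertically. The first move takes place inside $N_U$, so $\partial N_U$ becomes $\Gamma_-$.

Drag instead first vertically, to $F^{-kn}(z_i^+)$, and then horizontally. The first move takes place inside $N_S$, so $\partial N_S$ becomes $F^{-kn}(\Gamma_+)$. Now apply Lemma 2. ∎

**Theorem 1.** Let $P$ be a horseshoe orbit of period $n$ that is not of finite order. Then $P$ is compound if and only if, for some factorization $n=hs$ with $h,s\ge2$ and some closure of $P_0$, the bundles $\Xi_1$ and $\Xi_2$ are connected.

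If $P$ is compound, one can take for $h$ the number of its tubes, and a closure of the form
$$\lambda_i={}^\infty w_0\,u_i,\qquad \rho_i=v_i\,w_0^\infty, \tag{2}$$
with words $u_i,v_i$ of length $m=150\,ns$, for which every $\Xi_k$ is connected.

*Proof.* $\Longleftarrow$) By Lemma 3,
$$F^n(\Gamma_-)\simeq\Gamma_+\simeq F^{2n}(\Gamma_-).$$
Hence $F^n$ preserves the class of $\Gamma_-$. This curve surrounds $s$ points, with $2\le s\le n-2$, so it is essential and $P$ is not pseudo-Anosov. Therefore $P$ is compound.

$\Longrightarrow$) Let $D_0$ be the tube containing $x$, and let $\Gamma$ be its boundary. Then $D_0\cap P=P_0$ and $F^n(\Gamma)\simeq\Gamma$. By Lemma 3, it suffices to find a closure (2) with $\Gamma_-\simeq\Gamma\simeq\Gamma_+$.

From each $x^i$ draw two arcs to $\partial D$. The arc $\beta_i$ goes vertically upwards. The arc $\alpha_i$ goes horizontally to the left and continues inside the left cap. The $\alpha_i$ can be taken pairwise disjoint, and $\alpha_i$ meets $\beta_j$ at most once.

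a) *The left half of the closure.* Let $A=F^m(\alpha_0)$ and $B=\bigcup_{j\ne0}\beta_j$. Since the caps are mapped into the left cap, a point of $A\cap\beta_j$ has its whole orbit in $\Sigma$. It agrees with $x^0$ for $t<-m$ and with $x^j$ for $t\ge0$.

Regard $\partial D$ as a puncture. Isotope $A$ across innermost bigons with $B$, including those with a corner at $\partial D$, until none remains. Each step removes the corners of one bigon and keeps every other intersection point fixed. We obtain an arc $A'$ in minimal position with $B$. The isotopy is relative to $P$ and to the surviving set $A'\cap B\subset A\cap B$.

Two systems of arcs in minimal position can be carried together to their geodesic representatives by an ambient isotopy [7, Chapters 1 and 2]. By Theorem 3 (see the Appendix), there is therefore a disc $D_0'\simeq D_0$ with the following property. It contains an initial arc $a$ of $A'$ and initial arcs $b_j$ of the $\beta_j$, and $a$ meets every $b_j$.

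Choose $z_j^-\in a\cap b_j$, and put $z_0^-=x^0$. These points belong to $A$, so they define sequences $\lambda_j$ of the form (2). The unstable arc through them is a subarc of $A$. Relative to these points and to $C$, it is isotopic to a subarc of $a$.

The dragging that defines $\Gamma_-$ takes place along the $b_j$. Hence $\Gamma_-$ is isotopic to a simple closed curve in $D_0'$ that surrounds all of $P_0$. That is, $\Gamma_-\simeq\Gamma$.

b) *The right half of the closure.* Repeat a) with $A=F^{-m}(\beta_0)$ and $B=\bigcup_{j\neq0}\alpha_j$. The points $z_j^+$ so obtained agree with $x^j$ for $t<0$ and with $x^0$ for $t\ge m$. They define the $\rho_j$, and $\Gamma_+\simeq\Gamma$. ∎

## 4 Algorithm

Theorem 1 and the last statement of Lemma 2 leave only finitely many cases to examine.

**Corollary 1.** The type of a horseshoe orbit of period $n\ge3$ is decided from its code as follows.

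a) Compare the code with the finite order codes of Remark 1. If it is one of them, stop.

b) For each factorization $n=hs$ with $h,s\ge2$, each closure (2) and $k=1,2$, form a finite graph. Its vertices are the sequences that agree with $\Xi_k$ outside $-m\le t<kn+m$. Its edges are the flips not dominated by a point of $C\cup\Xi_k$.

c) If for some factorization and closure both $\Xi_1$ and $\Xi_2$ lie in single components of their graphs, the orbit is compound. Otherwise it is pseudo-Anosov.

This search is much slower than the general algorithm of [14]. The advantage of the criterion is that it can be checked on whole families of codes at once, as the next corollary shows.

**Corollary 2.** Let $K$ be a union of residue classes modulo $h$ such that $x_{t+h}=x_t$ for $t\notin K$. Call a *variant* any sequence that agrees with $x$ outside $K$. Suppose that no point of $C$ dominates a flip of a variant at a time $t\in K$ when the future of that flip is at least the future of $x$ at $t$. Then $P$ is compound or of finite order.

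*Proof.* Take $\lambda_i={}^\infty w_0$ and $\rho_i=w_0^\infty$. List the variants that agree with $x$ outside $0\le t<kn$, in increasing order of $a_0a_1\ldots$. The list contains $x$ and $\Xi_k$.

Suppose that two neighbours in the list first differ at $t$. By the definition of the unimodal order, both continue with the largest future at $t$ that occurs in the list, as in the reflected Gray code. So they differ by a single flip, and no point of $\Xi_k$ dominates it. By hypothesis no point of $C$ does either. ∎

**Example 1 (boxes).** Suppose that $P$ has $h$ boxes, as in [4]. Each box is a residue class modulo $h$, and at most one box meets both $\Sigma_0$ and $\Sigma_1$. So $K$ is a single class.

That box contains the two points nearest to the fold, and hence is mapped onto the rightmost box. At a time $t\in K$, the future of $x$ belongs to the rightmost box and the futures of the points of $C$ belong to other boxes. Corollary 2 applies. The one-dimensional criterion is thus the case in which the futures alone exclude domination.

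**Example 2 (several folds).** Fix $r\ge2$ and put $p_j=j+1$ and $f_j=r+2-j$ for $j=1,\dots,r$, with $p_{r+1}=p_1$. Let $x$ be a periodic concatenation, of least period $s\ge2$, of blocks
$$\prod_{j=1}^{r}\big(e_j\ 1\,0^{f_j}\,11\,0^{p_{j+1}}\,1\big),$$
where the symbols $e_j$ are chosen freely in each block.

Only at the free symbols do both the past and the future begin with $100$. Since $p_j$ increases while $f_j$ decreases, the $j$-th free position never dominates the $j'$-th for $j\ne j'$. Corollary 2 applies with $r$ free symbols per block, whereas boxes allow only one. For $r=2$ this is reminiscent of Milnor's swallows [18].

**Example 3 (three blocks).** Let $x$ be any periodic concatenation of the blocks
$$011<010<110,$$
with least period $s\ge2$ in blocks. The middle symbols form the only residue class modulo $3$ that consists entirely of ones. So $x$ has least period $3s$, and different cyclic words of blocks give different orbits.

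Take $h=3$, $\lambda_i={}^\infty(011)$ and $\rho_i=(011)^\infty$. List all the words of $ks$ blocks in unimodal order. The smallest concatenation is $011\,011\ldots$ and the largest is $110\,110\ldots$. Hence two neighbours differ by one flip, of one of two kinds.

a) *From $u\,011\,(110)^j$ to $u\,010\,(110)^j$.* The past of the flip begins with $10$. Its future is $(110)^j(011)^\infty$, which no point of $\Xi_k$ exceeds.

At that time a point of $C$ is at the first or the middle symbol of a block. In the first case its past begins with $01$ or $11$, and is smaller. In the second case its past begins with $1$ only if the block is $110$. Its future is then at most $0(110)^\infty=(011)^\infty$, which does not exceed the future of the flip.

b) *From $u\,010\,(011)^j$ to $u\,110\,(011)^j$.* The future of the flip is $10(011)^\infty$, which no point of $\Xi_k$ exceeds. It begins with $100$. In a concatenation of blocks this word starts only at a middle symbol, so every point of $C$ has a smaller future.

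All the $\Xi_k$ are therefore connected, and $P$ is compound or of finite order.

For instance, the blocks $110\,011$ give the orbit $100111$. In the notation of [4] its next visiting permutation is $(6\ 4\ 2\ 1\ 3\ 5)$, which has no boxes. The finite order codes of period $6$ are $100000$ and $100001$. So this orbit is primary on the interval and compound in the plane. This single case can also be seen from the time-reversal symmetry of the horseshoe [12].

## 5 The number of compound orbits

We first show that flips of a restricted kind cannot pass through a block of ones.

**Lemma 4.** Allow only flips whose past or future begins with $100$. If $a_1=\dots=a_5=1$, no chain of allowed flips changes $a_3$.

*Proof.* Let $l$ be the largest place $\le3$ at which the word $001$ ends. Let $r$ be the smallest place $\ge3$ at which the word $100$ begins. Initially $l\le1$ and $r\ge5$, and we show that these inequalities persist.

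While they hold and $a_3=1$, the word $00$ does not occur between $l$ and $r$. So the only flips that can be allowed in $[l-2,r+2]$ are at $l-2$, $l+1$, $r-1$ and $r+2$. None of them is at $3$.

If $l=-\infty$, no flip to the left of $3$ is allowed and $l$ stays infinite. Otherwise there are three cases.

- A flip to the left of $l-2$ does not change $l$.
- A flip at $l-2$ requires the past $100$, and replaces $l$ by $l-3$.
- A flip at $l+1$ changes $l$ only if $a_{l+2}=0$, and then replaces it by $l+3$.

Thus $l$ is constant modulo $3$. Let $e\in\{1,2,3\}$ be congruent to $l+2$, so that initially $l\le e-2$. The place $e$ is never flipped and keeps its $1$. Hence $l$ cannot advance beyond $e-2\le1$. The argument for $r$ is symmetric. ∎

Let $N(n)$ be the number of compound orbits of period $n$, and let $N_{\rm box}(n)$ be the number of orbits of period $n$ that have boxes. The total number of orbits of period $n$ is asymptotic to $2^n/n$.

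**Theorem 2.**

a) For $n\ge8$,
$$N(n)\le 2^n\Big[(1-2^{-22})^{\lfloor n/22\rfloor}+n\,(63/64)^{n/31}\Big].$$
In particular, the proportion of pseudo-Anosov orbits of period $n$ tends to $1$ exponentially fast.

b) $N_{\rm box}(n)\le n\,2^{n/2+1}$, whereas $N(3s)\ge(1-o(1))\,3^s/s$. Since $3^{1/3}>2^{1/2}$, the ratio $N_{\rm box}(n)/N(n)$ tends to $0$ exponentially fast along the multiples of $3$.

*Proof.* a) We count the words $x_0\cdots x_{n-1}$. Let $v=0010100$. At most $2^n(1-2^{-22})^{\lfloor n/22\rfloor}$ words avoid $vv0v$, which has length $22$. (A fixed word of this kind is used in [12] to obtain a generic forcing property.)

Now let $x$ be compound, with $h$ tubes, and suppose that it contains $vv0v$. The centres of the three copies of $v$ are at successive distances $7$ and $8$. So they occupy at least two classes modulo $h$.

Hence at every time some point of $C$ has both past and future beginning with $100$. Sequences that begin with $100$ are larger than all others. Therefore every flip not dominated by $C$ is allowed in the sense of Lemma 4.

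By Theorem 1, such flips join the elements of $\Xi_2$, and these agree with the $x^i$ for $0\le t<2n$. By Lemma 4, for every multiple $d$ of $h$,
$$x_{t-2}\cdots x_{t+2}=11111\ \Longrightarrow\ x_{t+d}=1. \tag{3}$$

Take $d=h$ if $h\ge3$, and $d=4$ if $h=2$. The set $\{-2,-1,0,1,2,d\}$ has six elements modulo $n$ and at most $31$ differences. So it has at least $n/31$ disjoint translates modulo $n$. On each of them, (3) forbids one of the $64$ possible patterns. Summing over the fewer than $n$ values of $h$ gives the second term.

The last assertion follows because there are at most $n$ orbits of finite order.

b) If there are $h$ boxes, Example 1 shows that the code is constant on all residue classes but one. This leaves at most $2^{h-1+s}\le2^{n/2+1}$ orbits for each $h$.

There are $(1-o(1))3^s/s$ primitive cyclic words of length $s$ in three blocks. By Example 3 and Remark 1, all but at most $3s$ of them give compound orbits. ∎

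## 6 Conclusion

Theorem 1 carries the decomposition theorem of [4] from the interval to the horseshoe. On the interval, only the order of the futures matters and one symbol per block is free. In the plane, pasts and futures enter symmetrically, and any number of symbols may change.

Theorem 2 shows that the difference is substantial. For periods divisible by $3$, almost every orbit that breaks up in the plane is primary as a unimodal permutation. So the box criterion, applied to a Poincaré section, is sufficient for break-up but not necessary.

Two points remain open. The algorithm of Corollary 1 is finite but not efficient. We have also shown only that
$$3^{1/3}\le\limsup_{n\to\infty}N(n)^{1/n}<2,$$
and we do not know whether the lower bound is the true value.

## 7 Appendix

**Theorem 3.** Let $P$ be compound, and let $D_0$ be a tube with boundary $\Gamma$ and point set $P_0$. Let $\alpha$ and $\beta$ be simple arcs from two distinct points of $P_0$ to $\partial D$, which otherwise avoid $P$ and meet at most once. Let $M$ be a multiple of $n$ with $|M|\ge150\,ns$.

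Represent $\Gamma$, $F^M(\alpha)$ and $\beta$ by geodesics of a complete finite-area hyperbolic metric on the interior of $D\setminus P$. Then $F^M(\alpha)$ and $\beta$ cross before either first leaves $D_0$.

*Proof.* The geodesics $\alpha$ and $\beta$ also meet at most once. Let $\varphi$ be the class of $F^h$ on $D_0\setminus P_0$. It is pseudo-Anosov or periodic.

a) *$\varphi$ is pseudo-Anosov.* Then $s\ge3$. We use the curve graph of the sphere with $s+1$ punctures, with distance $\operatorname{dist}$.

Gadre and Tsai [19, Theorem 5.1] proved that, on a surface with $k$ punctures and Euler characteristic $\chi$, the stable translation length of a pseudo-Anosov class exceeds $1/(18\chi^2+30|\chi|-10k)$. For $s\ge4$ this is more than $1/(18s^2)$. For $s=3$ the graph is the Farey graph, where the translation length is a positive integer [20]. So for every curve $c$,
$$\operatorname{dist}\big(c,\varphi^{M/h}(c)\big)\ge\frac{150s^2}{18s^2}>8. \tag{4}$$

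For a simple arc $a$ from a point of $P_0$ to $\Gamma$, let $c(a)$ be the inner boundary of a neighbourhood of $a\cup\Gamma$. If two such arcs start at different points and are disjoint, their curves are at distance at most $2$. Indeed, for $s\ge4$ a curve around the remaining points avoids both, and for $s=3$ they are Farey neighbours.

Let $a$ and $b$ be the initial arcs of $\alpha$ and $\beta$ in $D_0$. If they cross, let $a'$ follow $a$ to the crossing and then follow $b$ to $\Gamma$, pushed off both. Let $a''$ join another point of $P_0$ to $\Gamma$ in the complement of $a\cup a'$. The sequence $a,a'',a',b$ shows that $\operatorname{dist}(c(a),c(b))\le6$. If they do not cross, this distance is at most $2$.

The initial arc of $F^M(\alpha)$ is isotopic to $\varphi^{M/h}(a)$. If it were disjoint from $b$, the distance in (4) for $c=c(a)$ would be at most $8$, a contradiction.

b) *$\varphi$ is periodic.* It is then a rotation of order $s$. Seen from the inside, the rotation number of $F^h$ on $\Gamma$ is a multiple of $1/s$ that is not an integer.

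Let $Y$ be the piece just outside $\Gamma$. All points of $P$ lie inside the same number of canonical curves. So the holes of $Y$ are tubes, at least two of them, and the return map of $Y$ permutes them cyclically.

If this return map is periodic, it is a rotation and $F^h$ is the identity on $Y$. If it is pseudo-Anosov, all the holes have the same number of prongs. In the Euler–Poincaré formula $\sum(2-\text{prongs})=4$, the outer boundary contributes at most $1$ and interior singularities contribute negatively. So each hole has one prong. In both cases the rotation number of $F^h$ on $\Gamma$, seen from the outside, is $0$.

Lift $\Gamma$ to the imaginary axis of the upper half-plane, with deck transformation $z\mapsto e^{L}z$ and with a lift of $D_0$ on its left. Let $G$ be the lift of $F^n$ that fixes the cusps of this lift of $D_0$. The two rotation numbers of $F^h$ differ by a multiple of $1/s$ that is not an integer. Hence $G$ acts on the positive real axis, in the coordinate $(\log z)/L$, with a nonzero integer translation number.

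Lift $\alpha$ and $\beta$ so that their initial arcs end on the imaginary axis. These lifts are semicircles with ends $-u,v$ and $-u',v'$. Put
$$\delta=\frac1L\Big(\log\frac vu-\log\frac{v'}{u'}\Big).$$

The $i$-th translate of the second semicircle crosses the first when $iL$ lies strictly between $\log(u/u')$ and $\log(v/v')$. This interval has length $|\delta|L$. Since $\alpha$ and $\beta$ meet at most once, $|\delta|\le2$.

The crossing lies to the left of the axis, and so on both initial arcs, when $iL$ lies strictly between $\log(u/u')$ and $\frac12\log(uv/u'v')$. Such an $i$ exists whenever $|\delta|>2$.

Now replace the first semicircle by the one whose ends are the images of its ends under $G^{M/n}$. This fixes $u$ and changes $\delta$ by more than $|M|/n-1\ge5$. The new value satisfies $|\delta|>2$, so the initial arcs cross. ∎

## References

[1] N. Metropolis, M. L. Stein, P. R. Stein, On finite limit sets for transformations on the unit interval, *J. Combin. Theory A* **15**:25–44, 1973.

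[2] B. Derrida, A. Gervois, Y. Pomeau, Iteration of endomorphisms on the real axis and representation of numbers, *Ann. Inst. H. Poincaré A* **29**:305–356, 1978.

[3] M. Misiurewicz, Z. Nitecki, Combinatorial patterns for maps of the interval, *Mem. Amer. Math. Soc.* **94**, no. 456, 1991.

[4] J. San Martín, A. González Gómez, M. J. Moscoso, D. Rodríguez-Pérez, Compound orbits break-up in constituents: an algorithm, arXiv:1402.5893.

[5] J. San Martín, A. González Gómez, F. Blasco, The morphology of MSS-sequences in a wide class of unimodal maps, its structure and decomposition, arXiv:1706.07676.

[6] W. Thurston, On the geometry and dynamics of diffeomorphisms of surfaces, *Bull. Amer. Math. Soc.* **19**:417–431, 1988.

[7] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[8] P. Holmes, R. F. Williams, Knotted periodic orbits in suspensions of Smale's horseshoe: torus knots and bifurcation sequences, *Arch. Rational Mech. Anal.* **90**:115–194, 1985.

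[9] P. Holmes, Knotted periodic orbits in suspensions of Smale's horseshoe: period multiplying and cabled knots, *Physica D* **21**:7–41, 1986.

[10] V. Mendoza, Renormalization and forcing of horseshoe orbits, arXiv:1406.2896.

[11] T. Hall, The creation of horseshoes, *Nonlinearity* **7**:861–924, 1994.

[12] A. de Carvalho, T. Hall, Decoration invariants for horseshoe braids, arXiv:0808.3078.

[13] M. Bestvina, M. Handel, Train-tracks for surface homeomorphisms, *Topology* **34**:109–140, 1995.

[14] F. Baroni, Uniformly polynomial-time classification of surface homeomorphisms, arXiv:2402.00231.

[15] P. Cvitanović, G. Gunaratne, I. Procaccia, Topological and metric properties of Hénon-type strange attractors, *Phys. Rev. A* **38**:1503–1520, 1988.

[16] A. de Carvalho, T. Hall, P. Hazard, Braid equivalence in the Hénon family I, arXiv:1506.04639.

[17] V. de Silva, J. Robbin, D. Salamon, Combinatorial Floer homology, *Mem. Amer. Math. Soc.* **230**, no. 1080, 2014.

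[18] J. Milnor, Remarks on iterated cubic maps, *Experiment. Math.* **1**:5–24, 1992.

[19] V. Gadre, C.-Y. Tsai, Minimal pseudo-Anosov translation lengths on the complex of curves, *Geom. Topol.* **15**:1297–1312, 2011.

[20] H. Baik, C. Kim, S. Kwak, H. Shin, On translation lengths of Anosov maps on the curve graph of the torus, *Geom. Dedicata* **213**, 2021.
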